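\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\n{\mathfrak{n}}
\def\m{\mathfrak{m}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\fb{\mathfrak{b}}
\def\fd{\mathfrak{d}}
\def\fk{\mathfrak{k}}
\def\fl{\mathfrak{l}}
\def\ft{\mathfrak{t}}
\def\T{\mathbb{T}}
\def\cO{\mathcal{O}}
\def\cK{\mathcal{K}}
\def\la{\langle}
\def\ra{\rangle}
\def\bfu{\mathbf{u}}
\def\bfv{\mathbf{v}}
\def\Fbb{\mathbb{F}}
\def\wF{\widetilde{F}}
\def\wFbb{\widetilde{\mathbb{F}}}
\def\gdia{\g_{\rm diag}}
\def\OO{\cO_+\cap\cO_-}
\def\delOO{\delta_{\cO_+,\cO_-}}
\def\tOO{\ft_{\cO_+,\cO_-}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[A direct proof of the Lu--Mouquin theorems on $T$-leaves]
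{A direct proof of the Lu--Mouquin theorems on $T$-leaves in products of flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lu and Mouquin determined the torus orbits of symplectic leaves, and their leaf stabilizers, for four series of Poisson manifolds built from a complex semi-simple Lie group. They deduced these results from a general theorem on orbit intersections and from their theory of mixed product Poisson structures. We obtain the results for all four series directly from the definition of the Poisson structures, by one telescoping computation and a dimension count. We also give a short, independent proof of the general theorem.
\end{abstract}

\maketitle

\section{Introduction and statements of results}

\subsection{Introduction}
Let a connected abelian Lie group $\T$, with Lie algebra $\ft$, act on a Poisson manifold $(Y,\pi)$ and preserve $\pi$. A {\it $\T$-leaf} is a set $\T\Sigma$, where $\Sigma$ is a symplectic leaf. If $\lambda_y:\ft\to T_yY$ is the infinitesimal action at $y\in Y$, put
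\[
\Phi_y=\lambda_y(\ft)+\im\pi_y^\#,\qquad \ft_y=\{x\in\ft:\ \lambda_y(x)\in\im\pi_y^\#\}.
\]
One calls $\ft_y$ the {\it leaf stabilizer} at $y$.

Lu and Mouquin \cite{LM} found the $T$-leaves and leaf stabilizers of four series $F_n$, $\Fbb_n$, $\wF_n$, $\wFbb_n$ of Poisson manifolds attached to a complex semi-simple group $G$ with maximal torus $T$. For $n=1$ the $T$-leaves were known earlier. They are the open Richardson varieties \cite{GY}, their analogs in the double flag variety \cite{EL}, the double Bruhat cells \cite{HL,HKKR,KZ}, and the double Bruhat cells attached to conjugacy classes \cite{Lu2}. The results of \cite{LM} have since been used in \cite{LMY,DKY}, and \'Alvarez \cite{A} has realized $\wF_n$ as a moduli space in the framework of Li-Bland and \v{S}evera \cite{LS}. The only complete proof for all four series that we know of is the original one.

That proof starts from a general theorem on Poisson structures defined by $r$-matrices. To apply it, one identifies each manifold with a mixed product, using \cite{LM0}, and analyzes an $r$-matrix on a product of $n$ or $n+1$ Lie algebras. Orbits of two subgroups, which depend on the parity of $n$, are then intersected and transported back. For two of the series one must also pass from $T^2$-leaves to $T$-leaves.

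The proof given here needs none of these steps. We write the equation $\pi^\#(\alpha)=\lambda(x)$ on the product of groups from which the manifold is defined, and observe that it telescopes. Modulo conormal vectors, a solution is determined by a single element of the Cartan subalgebra. A dimension count then gives the $T$-leaves and the leaf stabilizers together. Although the general theorem is no longer needed for this purpose, we prove it as well. Thus all five theorems stated in the introduction of \cite{LM} are proved in full.

\subsection{The four series}\label{s-series}
Let $G$ be a connected complex semi-simple Lie group, with a non-degenerate invariant symmetric form $\la\,,\,\ra$ on its Lie algebra $\g$. Let $B,B_-$ be opposite Borel subgroups, with Lie algebras $\fb=\h+\n$ and $\fb_-=\h+\n_-$. Let $T=B\cap B_-$, and let $W$ be the Weyl group, with length function $l$ and Bruhat order $\le$. The monoidal product on $W$ is given by $\overline{ByBy'B}=\overline{B(y*y')B}$. Write $[a]_0$ for the $\h$-component of $a\in\g=\n_-+\h+\n$, and apply $[\,\cdot\,]_0$ componentwise on $\g\oplus\g$.

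We consider two triples of groups,
\[
(D,Q,K)=(G,\;B,\;B_-)\qquad\text{and}\qquad (D,Q,K)=(G\times G,\;B\times B_-,\;G_{\rm diag}),
\]
with Lie algebras $\fd,\q,\fk$. In the second case $\fd$ carries the form $\la\,,\,\ra\oplus-\la\,,\,\ra$ and $T$ is embedded diagonally. In both cases $Q\cap K=T$. A tensor $r=\sum e_j\otimes f_j\in\fd\otimes\fd$ is determined by either of the operators
\begin{equation}\label{e-rpm}
r_+(a)=\sum\la a,e_j\ra f_j,\qquad r_-(a)=-\sum\la a,f_j\ra e_j .
\end{equation}
The standard $r$-matrices satisfy $r_+-r_-=1$ and are as follows. For $D=G$, the operator $r_+$ equals $1,\frac12,0$ on $\n,\h,\n_-$ respectively. For $D=G\times G$, it is the projection along $\gdia$ onto
\[
\fl_{\rm st}=\{(a,a')\in\fb\oplus\fb_-:\ [a]_0+[a']_0=0\}.
\]
The standard Poisson structure on $D$ is $\pi_D=r^L-r^R$, the difference of the left and right translates of $r$.

Let $n\ge1$, and let $P$ be either $Q$ or $\{e\}$. Let $Z$ be the quotient of $D^n$ by the free action of $Q^{n-1}\times P$ given by
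\begin{equation}\label{e-action}
(g_1,\dots,g_n)\cdot(q_1,\dots,q_n)=(g_1q_1,\;q_1^{-1}g_2q_2,\;\dots,\;q_{n-1}^{-1}g_nq_n).
\end{equation}
The Poisson structure $\pi$ on $Z$ is by definition the projection of the product structure $\pi_D^n$ (see \cite[\S7]{LM0}). It is preserved by $T$, acting by left multiplication on $g_1$. For $D=G$, the manifold $Z$ is called $F_n$ if $P=Q$ and $\wF_n$ if $P=\{e\}$. For $D=G\times G$ it is called $\Fbb_n$ and $\wFbb_n$ respectively.

Put $K'=Q$ if $P=Q$, and $K'=K$ if $P=\{e\}$. The $(K,K')$-double cosets $\Omega\subset D$ are listed in the table below, where $w\in W$, $C$ is a conjugacy class of $G$, and
\[
\Omega_w=\{(g,k):\ k^{-1}g\in B_-wB\},\qquad \Omega_C=\{(g,k):\ gk^{-1}\in C\}.
\]
For $\bfu=(u_1,\dots,u_n)\in W^n$, write $u=u_1\cdots u_n$, $u_*=u_1*\cdots*u_n$ and $l(\bfu)=\sum l(u_i)$, and similarly for $\bfv\in W^n$. Let $\sigma_i=u_i$ if $D=G$, and $\sigma_i=(u_i,v_i)$ if $D=G\times G$. With $m:D^n\to D$ the multiplication map, set
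\begin{gather*}
S=Q\sigma_1Q\times\cdots\times Q\sigma_nQ,\qquad X=S\cap m^{-1}(\Omega),\\
R=X/(Q^{n-1}\times P)\subset Z.
\end{gather*}
By the Bruhat decomposition, $Z$ is the disjoint union of the sets $R$.

\begin{center}
\small\renewcommand{\arraystretch}{1.45}
\begin{tabular}{c|c|c|c|c}
$Z$&$\Omega$&condition&$\dim R$&$A:\h\to\h$\\ \hline
$F_n$&$B_-wB$&$w\le u_*$&$l(\bfu)-l(w)$&$u+w$\\
$\Fbb_n$&$\Omega_w$&$w\le (v_*)^{-1}*u_*$&$l(\bfu)+l(\bfv)-l(w)$&$u+vw$\\
$\wF_n$&$B_-wB_-$&none&$l(\bfu)+l(w)+\dim T$&$u-w$\\
$\wFbb_n$&$\Omega_C$&none&$l(\bfu)+l(\bfv)+\dim C+\dim T$&$u-v$
\end{tabular}
\end{center}

\begin{theorem}[{\cite[Theorems 1.1--1.4]{LM}}]\label{t-series}
The following hold in each row of the table.

1) The set $R$ is non-empty exactly when the listed condition holds. It is then a connected smooth submanifold of $Z$ of the listed dimension.

2) The non-empty sets $R$ are the $T$-leaves of $(Z,\pi)$. Each symplectic leaf in $R$ has dimension $\dim R-\dim\ker A$.

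3) At every $z\in R$, the leaf stabilizer is $\im A$.
\end{theorem}

In \cite{LM} the four operators appear as $1+uw^{-1}$, $1+uw^{-1}v^{-1}$, $1-uw^{-1}$ and $1-uv^{-1}$. Each differs from our $A$ by an invertible factor on the right, so it has the same image and the same nullity.

\subsection{The general theorem}\label{s-general}
Now let $D$ be any connected real or complex Lie group, and let $r\in\fd\otimes\fd$ be a factorizable quasitriangular $r$-matrix. This means that $r$ solves the classical Yang--Baxter equation, and that the operators \eqref{e-rpm} satisfy $r_+-r_-=1$ for a non-degenerate invariant symmetric form $\la\,,\,\ra$ on $\fd$. Let $\lambda$ be an action of $D$ on a manifold $Y$. Assume that the stabilizer of each $y\in Y$ is connected, and that its Lie algebra $\q_y$ satisfies
\[
[\q_y,\q_y]\subset\q_y^\perp\subset\q_y .
\]
Then $Y$ carries the Poisson structure $\pi=-\lambda(r)$ of \cite{LY,LM0}. Let $M_\pm$ be connected Lie subgroups of $D$ whose Lie algebras satisfy
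\[
\im r_\pm\subset\m_\pm,\qquad[\m_\pm,\m_\pm]\subset\m_\pm^\perp .
\]
Let $\T$ be the identity component of $M_+\cap M_-$, so that $\ft=\m_+\cap\m_-$.

Let $\cO_\pm$ be $M_\pm$-orbits lying in one $D$-orbit. Choose $y_\pm\in\cO_\pm$ and $g\in D$ with $gy_+=y_-$, and put
\begin{align*}
\fl_{y_+,y_-}&=\{(x_+,x_-)\in\q_{y_+}\oplus\q_{y_-}:\ \Ad_gx_+-x_-\in\q_{y_-}^\perp\},\\
\delOO&=\dim\{x_++\q_{y_+}^\perp:\ (x_+,x_-)\in(\m_+^\perp\oplus\m_-^\perp)\cap\fl_{y_+,y_-}\},\\
\tOO&=\{r_+x_--r_-x_+:\ (x_+,x_-)\in(\m_+\oplus\m_-)\cap\fl_{y_+,y_-}\}.
\end{align*}
The dimension in the second line is taken in $\q_{y_+}/\q_{y_+}^\perp$.

\begin{theorem}[{\cite[Theorem 1.5 and \S4]{LM}}]\label{t-general}
The group $\T$ is abelian and preserves $\pi$, and $\delOO$ and $\tOO$ do not depend on the choices made. For $y\in\OO$, the space $\Phi_y$ has codimension $\delOO$ in $T_y(\OO)$, and $\ft_y=\tOO$.

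If all the $\delOO$ vanish, then the $\T$-leaves of $\pi$ are the connected components of the non-empty intersections $\OO$, and the corank of $\pi$ in $\OO$ is $\dim\ft-\dim\tOO$.
\end{theorem}

Two elementary lemmas are given in \S\ref{s-leaves}. Theorem \ref{t-general} is proved in \S\ref{s-orbits} and Theorem \ref{t-series} in \S\ref{s-flags}. These two sections are independent of each other. From \cite{LM,LM0} we use only the definitions of the objects above.

Several ideas in the proofs are borrowed. Computing with both operators $r_+$ and $r_-$ goes back to Semenov-Tian-Shansky \cite{STS}. The solutions of $\pi^\#(\alpha)=\lambda(x)$ form the kernel of the anchor of Lu's Lie algebroid \cite{Lu1}, which is closely related to Drinfeld's Lagrangian subalgebras \cite{Dr}. Section \ref{s-orbits} is a shortcut through \cite[\S4]{LM}, and its second step is the argument given there. Earlier rank computations of this kind are in \cite{LY,LBM}. Lemma \ref{l-X} adapts Richardson's argument on intersections of double cosets \cite{R}. It also yields the non-emptiness criteria, for which \cite{LM} relies on \cite{WY}.

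\subsection{Notation}
We let $\pi^\#(\alpha)$ be the contraction of $\alpha$ with the first factor of $\pi$. For $g\in D$ and $a\in\fd$, the left and right translates of $a$ to $T_gD$ are written $ga$ and $ag$. Thus $ag=gb$ means $a=\Ad_gb$. We identify $T_g^*D$ with $T_gD$ by the bi-invariant extension of $\la\,,\,\ra$. A bar denotes Zariski closure.

\section{Two lemmas on $\T$-leaves}\label{s-leaves}

Let $\T$ act on $(Y,\pi)$ as in the introduction. The first lemma is standard.

\begin{lemma}\label{l-leaves}
Suppose that $Y$ is a disjoint union of connected immersed submanifolds $R$, to each of which the action of $\T$ restricts, and that $T_yR=\Phi_y$ for all $y\in R$. Then these submanifolds are the $\T$-leaves, and the corank of $\pi$ in $R$ at $y$ is $\dim\ft-\dim\ft_y$.
\end{lemma}

\begin{proof}
Local Hamiltonian vector fields are tangent to every piece $R$, so along an integral curve the piece is locally constant, hence constant. Each $R$ is therefore a union of symplectic leaves $\Sigma$. The maps $\T\times\Sigma\to R$ are submersions, so the sets $\T\Sigma$ partition $R$ into open subsets. As $R$ is connected, there is only one. Finally, $\lambda_y$ induces an isomorphism $\ft/\ft_y\cong\Phi_y/\im\pi_y^\#$.
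\end{proof}

For $y\in Y$, let
\[
\cK_y=\{(x,\alpha)\in\ft\oplus T_y^*Y:\ \pi_y^\#(\alpha)=\lambda_y(x)\}.
\]
The second lemma spares us from constructing any element of $\cK_y$.

\begin{lemma}\label{l-count}
Let $V$ be a subspace with $\Phi_y\subset V\subset T_yY$. Suppose that $\theta:\cK_y\to\ft$ and $A:\ft\to\ft$ are linear maps such that, for all $(x,\alpha)\in\cK_y$,

(i) $2x=A\,\theta(x,\alpha)$, and

(ii) $\theta(x,\alpha)=0$ implies $\alpha|_V=0$.

\noindent Then $\Phi_y=V$ and $\ft_y=\im A$.
\end{lemma}

\begin{proof}
The space $\cK_y$ is the kernel of a surjection $\ft\oplus T_y^*Y\to\Phi_y$. By (i) and (ii), $\dim\ker\theta\le\codim V$. Hence
\[
\dim\ft+\codim\Phi_y=\dim\cK_y\le\dim\im\theta+\codim V.
\]
Since $\im\theta\subset\ft$ and $\Phi_y\subset V$, both inclusions are equalities. As $\ft_y$ is the projection of $\cK_y$ to $\ft$, (i) gives $\ft_y=\im A$.
\end{proof}

\section{Orbit intersections: proof of Theorem \ref{t-general}}\label{s-orbits}

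We use the setting of \S\ref{s-general}. The adjoint of $r_+$ is $-r_-$, so $\ker r_\mp=(\im r_\pm)^\perp\supset\m_\pm^\perp$. Together with $r_+-r_-=1$, this gives
\begin{equation}\label{e-split}
r_\pm(a_+-a_-)=a_\pm\qquad\text{for }a_+\in\m_+^\perp,\ a_-\in\m_-^\perp .
\end{equation}
In particular $\m_\pm^\perp\subset\m_\pm$. Also $\m_++\m_-=\fd$, so $\ft^\perp=\m_+^\perp\oplus\m_-^\perp$, and $\cO_+$ and $\cO_-$ meet transversally inside their $D$-orbit.

\smallskip
{\it Step 1: the group $\T$.} We have $[\ft,\ft]\subset\m_+^\perp\cap\m_-^\perp=0$. For $x\in\ft$ and $a\in\fd$, apply \eqref{e-split} to $a_\pm=[x,r_\pm a]$ to get $r_+[x,a]=[x,r_+a]$. So $\T$ is abelian and preserves $r$, hence $\pi$.

\smallskip
{\it Step 2: the choices.} The stabilizer of $y$ is connected and $[\q_y,\q_y]\subset\q_y^\perp$, so it acts trivially on $\q_y/\q_y^\perp$. Thus $\fl_{y_+,y_-}$ does not depend on $g$. For the same reason, $M_\pm$ acts trivially on $\m_\pm/\m_\pm^\perp$. Replacing $y_\pm$ by $m_\pm y_\pm$, with $m_\pm\in M_\pm$, transforms $\fl_{y_+,y_-}$ by $\Ad_{(m_+,m_-)}$. This map preserves $\m_+^\perp\oplus\m_-^\perp$, so $\delOO$ is unchanged. It moves each $(x_+,x_-)\in\m_+\oplus\m_-$ by an element of $\m_+^\perp\oplus\m_-^\perp$, which does not affect $r_+x_--r_-x_+$. So $\tOO$ is unchanged too.

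For $y\in\OO$ we may therefore take $y_+=y_-=y$. Writing $\q=\q_y$, we have
\[
\fl_{y,y}=\{(x_+,x_-)\in\q\oplus\q:\ x_+-x_-\in\q^\perp\}.
\]

\smallskip
{\it Step 3: the codimension.} The transpose of $\lambda_y:\fd\to T_yY$ has image $\q^\perp$, and $\lambda_y$ vanishes on $\q^\perp$. Hence
\[
\im\pi_y^\#=\lambda_y(r_+\q^\perp)=\lambda_y(r_-\q^\perp),
\]
and so $\Phi_y\subset\lambda_y(\m_+)\cap\lambda_y(\m_-)=T_y(\OO)$. We compare the annihilators of these two spaces in $\lambda_y(\fd)^*=\q^\perp$.

The annihilator of $\Phi_y$ consists of the $a\in\q^\perp\cap\ft^\perp$ with $r_-a\in\q$. Write $a=a_+-a_-$ with $a_\pm\in\m_\pm^\perp$. Then $r_-a=a_-$ by \eqref{e-split}, so this annihilator is identified with $(\m_+^\perp\oplus\m_-^\perp)\cap\fl_{y,y}$. The annihilator of $T_y(\OO)$ is $(\m_+^\perp\cap\q^\perp)+(\m_-^\perp\cap\q^\perp)$, which corresponds to those pairs with $a_+\in\q^\perp$. The quotient has dimension $\delOO$ by definition.

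\smallskip
{\it Step 4: the leaf stabilizer.} The map
\[
\ft\oplus\fd\longrightarrow\m_+\oplus\m_-,\qquad(x,a)\longmapsto(x_+,x_-)=(x+r_+a,\;x+r_-a),
\]
is bijective. Its inverse is given by $a=x_+-x_-$ and $x=r_+x_--r_-x_+=x_\pm-r_\pm a$. An element $x\in\ft$ lies in $\ft_y$ if and only if $x+r_+a\in\q$ for some $a\in\q^\perp$, that is, if and only if $(x+r_+a,\,x+r_-a)\in\fl_{y,y}$ for some $a\in\fd$. Hence $\ft_y=\tOO$.

The last assertion of the theorem now follows from Lemma \ref{l-leaves}. \qed

\section{Products of flag varieties: proof of Theorem \ref{t-series}}\label{s-flags}

\subsection{The set-up}
We return to the setting of \S\ref{s-series}. For both choices of $D$, the definitions give $\q+\fk=\fd$ and
\begin{equation}\label{e-basic}
\im r_+\subset\q,\qquad\im r_-\subset\fk,\qquad\q^\perp=\{a\in\q:\ [a]_0=0\}\subset\ker r_- .
\end{equation}
Moreover $\fb_-^\perp=\n_-$ and $\gdia^\perp=\gdia$. The Weyl group enters the computation through the following fact.

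\begin{lemma}\label{l-cartan}
Let $B_1,B_2\in\{B,B_-\}$ have Lie algebras $\fb_1,\fb_2$, and let $g\in B_1wB_2$. If $a\in\fb_1$, $b\in\fb_2$ and $a=\Ad_gb$, then $[a]_0=w[b]_0$.
\end{lemma}

\begin{proof}
Write $g=h_1\dot wh_2$, with $h_j\in B_j$ and $\dot w$ representing $w$. Then $\Ad_{h_1}^{-1}a=\Ad_{\dot w}\Ad_{h_2}b$, and the action of $B_j$ on $\fb_j$ does not change $\h$-components.
\end{proof}

\subsection{Proof of Part 1)}

\begin{lemma}\label{l-X}
The map $m|_S$ is transverse to $\Omega$. The manifold $X$ is non-empty if and only if $\overline{\Omega}\cap\overline{m(S)}\ne\emptyset$, and it is then connected.
\end{lemma}

\begin{proof}
Let $Q$ act on $S$ by left multiplication on the first factor, so that $m(qs)=q\,m(s)$. Since $\Omega$ is left $K$-stable and $\q+\fk=\fd$, transversality follows. If $X\ne\emptyset$, the two closures clearly meet.

Suppose that they meet at $d$. The set $KQ$ is Zariski open in $D$, so the set $\{(d_1,d_2):d_1d_2^{-1}\in KQ\}$ is an open neighborhood of $(d,d)$. It therefore meets $\Omega\times m(S)$. Thus
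\[
U=\{(\omega,s)\in\Omega\times S:\ \omega\,m(s)^{-1}\in KQ\}
\]
is a non-empty Zariski open subset of an irreducible variety, and is connected. The map $K\times Q\to KQ$, $(k,q)\mapsto kq^{-1}$, is a principal $T$-bundle. Its pullback to $U$,
\[
E=\{(k,q,\omega,s)\in K\times Q\times U:\ kq^{-1}=\omega\,m(s)^{-1}\},
\]
is therefore non-empty and connected. The map $(k,q,\omega,s)\mapsto q^{-1}s$ sends $E$ into $X$, because $m(q^{-1}s)=k^{-1}\omega$. It is onto, because $s\in X$ is the image of $(e,e,m(s),s)$.
\end{proof}

A non-empty $R$ is thus a connected submanifold of $Z$. Let $\ell=l(\bfu)$ if $D=G$, and $\ell=l(\bfu)+l(\bfv)$ otherwise. Then $\dim S=\ell+n\dim Q$, so
\[
\dim R=\ell+\dim Q-\dim P-\codim\Omega .
\]
In the four rows, $\codim\Omega$ equals $l(w)$, $l(w)$, $\dim\n-l(w)$ and $\dim G-\dim C$. This gives the dimensions in the table.

It remains to decide when the closures meet. The set $\overline{m(S)}$ is $\overline{Bu_*B}$ or $\overline{Bu_*B}\times\overline{B_-v_*B_-}$, and it contains $Q$. For $\wF_n$, both closures contain $e$. For $\wFbb_n$, both contain $(c,e)$ for $c\in C\cap B$, and every conjugacy class meets $B$.

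For $F_n$ and $\Fbb_n$, the closures are the preimages of closed $T$-stable subsets of the projective variety $D/Q$. By Borel's fixed point theorem, these subsets meet if and only if they share a $T$-fixed point. The fixed points are the points $yB$, respectively $(yB,y'B_-)$, with $y,y'\in W$. For $F_n$ the condition is thus that $w\le y\le u_*$ for some $y$. For $\Fbb_n$ it is that $w\le y'^{-1}y$ for some $y\le u_*$ and $y'\le v_*$. These are the conditions in the table, by the standard fact that $w_1*w_2$ is the greatest of the products $y_1y_2$ with $y_j\le w_j$. (All such products lie in $\overline{Bw_1Bw_2B}$, and $w_1*w_2$ is one of them because $Bw_1Bw_2B\subset\bigcup_{y_2\le w_2}Bw_1y_2B$.) \qed

\subsection{Hamiltonian vectors}
Fix $z\in R$ and a point $s=(g_1,\dots,g_n)\in X$ above it, and let $d=g_1\cdots g_n$. By Lemma \ref{l-X}, $T_sX=T_sS\cap m_*^{-1}(T_d\Omega)$, where
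\[
T_sS=\bigoplus_i(\q g_i+g_i\q),\qquad T_d\Omega=\fk d+d\fk'.
\]
Here $\fk'$ is the Lie algebra of $K'$. Let $\p$ be that of $P$. For $x\in\h$, formula \eqref{e-action} shows that the vectors at $s$ which project to $\lambda_z(x)$ are the vectors
\begin{equation}\label{e-lift}
(x_{i-1}g_i-g_ix_i)_{i=1}^n,\qquad x_0=x,\quad x_1,\dots,x_{n-1}\in\q,\quad x_n\in\p .
\end{equation}

Let $\alpha\in T_z^*Z$, and write its pullback to $D^n$ at $s$ as $\tilde\alpha=(a_ig_i)_i=(g_ib_i)_i$, with $a_i,b_i\in\fd$. It annihilates the vectors \eqref{e-lift} with $x=0$, so
\begin{equation}\label{e-glue}
b_i-a_{i+1}\in\q^\perp\quad(1\le i<n),\qquad b_n\in\p^\perp .
\end{equation}
By the definition of $\pi$, the vector $\pi_z^\#(\alpha)$ is the projection of
\begin{equation}\label{e-ham}
H=\bigl(g_i\,r_\pm(b_i)-r_\pm(a_i)\,g_i\bigr)_{i=1}^n .
\end{equation}
The two signs give the same vector, since $r_+-r_-=1$ and $g_ib_i=a_ig_i$.

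The sign $+$ shows that $H\in T_sS$. For the sign $-$, note that $r_-(b_i)=r_-(a_{i+1})$ by \eqref{e-basic} and \eqref{e-glue}. So the sum defining $m_*H$ telescopes:
\[
m_*H=d\,r_-(b_n)-r_-(a_1)\,d .
\]
This lies in $T_d\Omega$, because $\im r_-\subset\fk$, and $r_-(b_n)=0$ when $P=Q$. Hence $H\in T_sX$. Since $R$ is $T$-stable, we conclude that
\begin{equation}\label{e-tangent}
\Phi_z\subset T_zR .
\end{equation}

\subsection{Proof of Parts 2) and 3)}

\begin{proposition}\label{p-key}
There is a linear map $\theta:\cK_z\to\h$ satisfying (i) and (ii) of Lemma \ref{l-count}, for $V=T_zR$ and the operator $A$ in the table.
\end{proposition}

\begin{proof}
Let $(x,\alpha)\in\cK_z$. Then $H$ has the form \eqref{e-lift}, for unique $x_1,\dots,x_n$ depending linearly on $(x,\alpha)$. Put
\[
a_i^\pm=x_{i-1}+r_\pm(a_i),\qquad b_i^\pm=x_i+r_\pm(b_i).
\]
The equality of \eqref{e-lift} and \eqref{e-ham} says that
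\begin{equation}\label{e-key}
a_i^\pm=\Ad_{g_i}b_i^\pm,\qquad 1\le i\le n .
\end{equation}
We read this once for each sign, using \eqref{e-basic} and \eqref{e-glue}.

For the sign $+$, the elements $a_i^+,b_i^+$ lie in $\q$, so $[a_i^+]_0=\sigma_i[b_i^+]_0$ by Lemma \ref{l-cartan}. Also $b_i^+-a_{i+1}^+=b_i-a_{i+1}\in\q^\perp$, so $[b_i^+]_0=[a_{i+1}^+]_0$. Hence
\begin{equation}\label{e-plus}
[a_i^+]_0=\sigma_i[b_i^+]_0=\sigma_i\cdots\sigma_n[b_n^+]_0,\qquad 1\le i\le n .
\end{equation}
For the sign $-$, we have $b_i^-=a_{i+1}^-$. Writing $a=a_1^-\in\fk$ and $b=b_n^-$, we get $a=\Ad_{g_1\cdots g_{i-1}}a_i^-$ for all $i$. Hence
\begin{equation}\label{e-minus}
a=\Ad_db,\qquad(a_i^-g_i)_i=m^*\beta,\quad\text{where }\beta=a\,d=d\,b\in T_d^*D .
\end{equation}

Define $\theta=\theta(x,\alpha)$ by $[b_n^+]_0=\theta$ if $D=G$, and by $[b_n^+]_0=(\theta,\theta')$ if $D=G\times G$. Recall that $a_1^\pm=x+r_\pm(a_1)$. If $D=G$, this gives $[a_1^+]_0+[a_1^-]_0=2x$. If $D=G\times G$, then $r_+(a_1)\in\fl_{\rm st}$, so the two components of $[a_1^+]_0$ add up to $2x$. By \eqref{e-plus},
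\[
2x=u\theta+[a]_0\quad(D=G),\qquad\quad 2x=u\theta+v\theta'\quad(D=G\times G).
\]
If $P=Q$, then $b_n\in\q^\perp$, so $b=x_n\in\q$ and $[b]_0=[b_n^+]_0$. If $P=\{e\}$, then $x_n=0$, so $b_n^+=r_+(b_n)$ and $b=r_-(b_n)$. We now find $[a]_0$ or $\theta'$, using $a=\Ad_db$ and Lemma \ref{l-cartan}.

\begin{itemize}
\item[$F_n$:] Here $a\in\fb_-$, $b\in\fb$ and $[b]_0=\theta$. So $[a]_0=w\theta$, and $2x=(u+w)\theta$.
\item[$\Fbb_n$:] Here $b=(c,c')\in\fb\oplus\fb_-$ and $[b]_0=(\theta,\theta')$. Write $d=(g,k)$. Since $a\in\gdia$, we have $c'=\Ad_{k^{-1}g}c$. So $\theta'=w\theta$, and $2x=(u+vw)\theta$.
\item[$\wF_n$:] Here $a,b\in\fb_-$ and $[b]_0=-\theta$. So $[a]_0=-w\theta$, and $2x=(u-w)\theta$.
\item[$\wFbb_n$:] Here $a,b\in\gdia$ and $b_n^+\in\fl_{\rm st}$. So $\theta'=-\theta$, and $2x=(u-v)\theta$.
\end{itemize}
This proves (i).

Suppose that $\theta=0$. In each of the four cases, the list shows that $[b_n^+]_0=0$, $a\in\fk^\perp$ and $b\in(\fk')^\perp$. By \eqref{e-plus}, all the $a_i^+$ and $b_i^+$ lie in $\q^\perp$, so the covector $(a_i^+g_i)_i=(g_ib_i^+)_i$ annihilates $T_sS$. Likewise $\beta$ annihilates $T_d\Omega$. Since $a_i=a_i^+-a_i^-$, formula \eqref{e-minus} gives
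\[
\tilde\alpha=(a_i^+g_i)_i-m^*\beta .
\]
Therefore $\tilde\alpha$ annihilates $T_sX$, and $\alpha$ annihilates $T_zR$. This proves (ii).
\end{proof}

By \eqref{e-tangent}, Proposition \ref{p-key} and Lemma \ref{l-count}, we have $\Phi_z=T_zR$ and $\ft_z=\im A$ for every $z\in R$. This is Part 3). The non-empty sets $R$ are connected and partition $Z$. By Lemma \ref{l-leaves} they are the $T$-leaves, and the corank of $\pi$ in $R$ is $\dim\h-\dim\im A=\dim\ker A$. This is Part 2), and Theorem \ref{t-series} is proved. \qed

\begin{thebibliography}{99}

\bibitem{A} D. \'Alvarez, {\it Morita equivalences, moduli spaces and flag varieties}, arXiv:2504.09293.

\bibitem{DKY} S. Deng, C. Kang and S. Yu, {\it Polyubles, Poisson homogeneous spaces and multi-flag varieties}, arXiv:2210.00246.

\bibitem{Dr} V. G. Drinfeld, {\it On Poisson homogeneous spaces of Poisson-Lie groups}, Theoret. and Math. Phys. {\bf 95} (1993), 524--525.

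\bibitem{EL} S. Evens and J.-H. Lu, {\it On the variety of Lagrangian subalgebras, II}, Ann. Sci. \'Ecole Norm. Sup. {\bf 39} (2006), 347--379.

\bibitem{GY} K. R. Goodearl and M. Yakimov, {\it Poisson structures on affine spaces and flag varieties. II}, Trans. Amer. Math. Soc. {\bf 361} (2009), 5753--5780.

\bibitem{HL} T. J. Hodges and T. Levasseur, {\it Primitive ideals of $\mathbf{C}_q[SL(3)]$}, Comm. Math. Phys. {\bf 156} (1993), 581--605.

\bibitem{HKKR} T. Hoffmann, J. Kellendonk, N. Kutz and N. Reshetikhin, {\it Factorization dynamics and Coxeter--Toda lattices}, Comm. Math. Phys. {\bf 212} (2000), 297--321.

\bibitem{KZ} M. Kogan and A. Zelevinsky, {\it On symplectic leaves and integrable systems in standard complex semisimple Poisson-Lie groups}, Int. Math. Res. Not. (2002), 1685--1702.

\bibitem{LBM} D. Li-Bland and E. Meinrenken, {\it Courant algebroids and Poisson geometry}, Int. Math. Res. Not. (2009); arXiv:0811.4554.

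\bibitem{LS} D. Li-Bland and P. \v{S}evera, {\it Symplectic and Poisson geometry of the moduli spaces of flat connections over quilted surfaces}, arXiv:1304.0737.

\bibitem{Lu1} J.-H. Lu, {\it Poisson homogeneous spaces and Lie algebroids associated to Poisson actions}, Duke Math. J. {\bf 86} (1997), 261--304.

\bibitem{Lu2} J.-H. Lu, {\it On the $T$-leaves and the ranks of a Poisson structure on twisted conjugacy classes}, Indag. Math. {\bf 25} (2014), 1102--1121.

\bibitem{LM0} J.-H. Lu and V. Mouquin, {\it Mixed product Poisson structures associated to Poisson Lie groups and Lie bialgebras}, Int. Math. Res. Not. (2017); arXiv:1504.06843.

\bibitem{LM} J.-H. Lu and V. Mouquin, {\it On the $T$-leaves of some Poisson structures related to products of flag varieties}, Adv. Math. {\bf 306} (2017); arXiv:1511.02559. Numbering refers to the arXiv version.

\bibitem{LMY} J.-H. Lu, V. Mouquin and S. Yu, {\it Configuration Poisson groupoids of flags}, arXiv:2109.03724.

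\bibitem{LY} J.-H. Lu and M. Yakimov, {\it Group orbits and regular partitions of Poisson manifolds}, Comm. Math. Phys. {\bf 283} (2008), 729--748.

\bibitem{R} R. W. Richardson, {\it Intersections of double cosets in algebraic groups}, Indag. Math. {\bf 3} (1992), 69--77.

\bibitem{STS} M. A. Semenov-Tian-Shansky, {\it Dressing transformations and Poisson group actions}, Publ. Res. Inst. Math. Sci. {\bf 21} (1985), 1237--1260.

\bibitem{WY} B. Webster and M. Yakimov, {\it A Deodhar-type stratification on the double flag variety}, Transform. Groups {\bf 12} (2007), 769--785.

\end{thebibliography}

\end{document}
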